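\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\link}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Stochastic homogenization with $u/\eps$-dependence]{Stochastic homogenization of convex Hamilton-Jacobi equations with $u/\eps$-dependent Hamiltonians}
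\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Starting from an implicit variational formula, we prove that the equation $\partial_tu+H(x/\eps,u/\eps,Du)=0$ homogenizes almost surely when $H$ is convex and coercive in the gradient and has a finite range of dependence in $(x,u)$. No sign condition is imposed, so the graph of the solution has a deterministic asymptotic velocity even at the depinning threshold. We also show that, in spite of convexity, the result is false for general stationary mixing media.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the behavior, as $\eps\to0$, of the Cauchy problem
\begin{equation}\label{HJ}
\left\{
\begin{array}{ll}
\partial_tu^\eps+H\big(\frac{x}{\eps},\frac{u^\eps}{\eps},Du^\eps\big)=0, & (x,t)\in\R^n\times(0,\infty);\\[2pt]
u^\eps(x,0)=\varphi(x), & x\in\R^n,
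\end{array}
\right.
\end{equation}
where $H=H(x,r,p)$ is random and statistically homogeneous in $(x,r)$. One may think of the graph of $u^\eps$ as an interface that travels through a frozen random medium in $\R^{n+1}$.

Imbert and Monneau \cite{IM} introduced \eqref{HJ} in connection with dislocation dynamics and proved homogenization when $H$ is periodic in $(x,r)$. Barles \cite{B1} gave another proof, and Achdou and Patrizi \cite{AP} obtained the rate $O(\eps^{1/3})$. Recently Mitake, Ni and Tran \cite{MNT} found the optimal rate $O(\eps)$ for periodic, convex and superlinear $H$; see also \cite{J} for viscous equations. When $H$ does not depend on $r$, homogenization of convex equations in stationary ergodic media is a classical theorem of Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT}. To our knowledge, the problem has remained open when $H$ is random in $r$ as well.

The obstruction is pinning. The classical proofs apply the subadditive ergodic theorem to the cost of traveling between two points. For \eqref{HJ}, the relevant points lie in $\R^{n+1}$, and a part of the medium where $H$ is negative may be impossible to cross downwards. Travel times are then infinite with positive probability. Equivalently, the level set form of \eqref{HJ} is not coercive. The results of \cite{AC} for media with finite range of dependence require coercivity, and those of \cite{CS} for the noncoercive G-equation rely on incompressibility to bound the travel times. For related second order and lattice models of interfaces, pinning at small forces and positive speed at large forces are studied in \cite{DDS,DS,BT}. In all such models the delicate regime is the threshold between the two.

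Our first result covers every regime. We assume that $H$ is convex and coercive in $p$, Lipschitz in $r$, and stationary with finite range of dependence in $(x,r)$; these are the conditions (H1)-(H4) of Section 2.2.

\begin{theorem}\label{main}
Assume {\rm(H1)-(H4)}. There are a deterministic, convex and coercive function $\overline H:\R^n\to\R$ and an event of probability one on which the following holds. For every Lipschitz function $\varphi$, the viscosity solution $u^\eps$ of \eqref{HJ} converges locally uniformly on $\R^n\times[0,\infty)$, as $\eps\to0$, to the viscosity solution of
\begin{equation}\label{eff}
\partial_t\bar u+\overline H(D\bar u)=0,\qquad \bar u(\cdot,0)=\varphi .
\end{equation}
\end{theorem}

\begin{remark}
The theorem holds in every dimension and $H$ may change sign. It gives no rate of convergence, and it says nothing about nonconvex or second order equations.
\end{remark}

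We start from the idea of Jin, Wang and Yan \cite{JWY}, which goes back for one equation to \cite{WWY}: freeze the unknown inside the Lagrangian $L$, apply the scalar Lax-Oleinik formula, and recover the solution as a fixed point. The estimates of this iteration contain a factor $e^{\Theta t/\eps}$, so they do not survive the limit. What survives is a description of the solution by curves in the medium. Call an absolutely continuous curve $z=(\gamma,r):[0,t]\to\R^n\times\R$ a \emph{path} of duration $t$ if
\begin{equation}\label{path}
\dot r(s)\geq L(\gamma(s),r(s),\dot\gamma(s))\quad\text{for a.e. }s,
\end{equation}
and write $z_0\link{t}z_1$ if a path of duration $t$ goes from $z_0$ to $z_1$. Theorem \ref{main} is deduced from the following shape theorem.

\begin{theorem}\label{shape}
Assume {\rm(H1)-(H4)}. There is a deterministic closed convex set $K\subset\R^{n+1}$ with nonempty interior such that:
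\begin{enumerate}
\item[(i)] almost surely, whenever $z_j\link{T_j}z_j'$ with $T_j\to\infty$ and $|z_j|=O(T_j)$, every limit point of $(z_j'-z_j)/T_j$ belongs to $K$;
\item[(ii)] for every $\xi\in\inte K$ there are $C,c>0$ such that
\[
\PP\big(0\link{t}t\xi\big)\geq1-Ce^{-ct}\quad\text{for all }t>0 .
\]
\end{enumerate}
The set $K$ is the epigraph of the convex dual of $\overline H$.
\end{theorem}

The main point is to show that a velocity which is realized at infinitely many scales is realized at all large scales. At a point where $\overline H$ is positive and has bounded curvature, nearly optimal paths have to be nearly straight. If the optimal velocity failed at some large scale with probability bounded away from zero, then straight paths would be exponentially rare, and a finite size criterion would push $\overline H$ below its own value. The principle that optimal paths cannot avoid defects of positive probability is familiar in first passage percolation \cite{BK}. Our counting argument is that of greedy lattice animals \cite{CGGK,M}, and in the last step we adapt the covering argument of Katznelson and Weiss \cite{KW}.

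In contrast with \cite{S,RT}, some independence is really needed.

\begin{theorem}\label{counter}
For every $n\geq1$ there is a stationary and mixing random field $V:\R^{n+1}\to[-1,1]$, with Lipschitz constant $2$, such that for $H=\frac12|p|^2-V(x,r)$ and $\varphi=0$, almost surely,
\[
\liminf_{\eps\to0}u^\eps(0,1)=-1,\qquad\limsup_{\eps\to0}u^\eps(0,1)\geq0 .
\]
Moreover, $u^\eps(0,1)$ does not converge in probability to a constant.
\end{theorem}

\begin{remark}
The multiscale geometry of this example is borrowed from Ziliotto \cite{Z}, who used it for a nonconvex Hamiltonian independent of $r$. Here the Hamiltonian is uniformly convex.
\end{remark}

Finally we record the consequence for flat interfaces, together with an example in which pinning does occur.

\begin{corollary}\label{speed}
\begin{enumerate}
\item[(i)] Assume {\rm(H1)-(H4)}, and let $u$ solve \eqref{HJ} with $\eps=1$ and $\varphi(x)=p\cdot x$. Then $u(0,t)/t\to-\overline H(p)$ almost surely as $t\to\infty$.
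\item[(ii)] Let $H=\frac12|p|^2-V(x,r)$ with $V=\min\{1,4\dist(\cdot,\Pi)-1\}$, where $\Pi$ is a Poisson process in $\R^{n+1}$. If the intensity of $\Pi$ is positive and small enough, then $\overline H(p)=0$ for all $|p|\leq\frac12$.
\end{enumerate}
\end{corollary}

If a force $F>1$ is added to the Hamiltonian in (ii), the flat interface moves with speed at least $F-1$. So there is a depinning threshold in $[0,1]$, and (i) applies at that value as well.

The rest of the paper is arranged as follows. Section 2 contains the notation and the assumptions. In Section 3 we construct the solution by a fixed point argument and represent it by paths. Theorem \ref{shape} is proved in Section 4 and Theorem \ref{main} in Section 5. The last section contains the proofs of Theorem \ref{counter} and Corollary \ref{speed}.

\section{Preliminaries}

\subsection{Notations}
We put $d=n+1$ and write points of $\R^d$ as $z=(x,r)$, and velocities as $\xi=(v,w)$. The closed ball of center $z$ and radius $\rho$ is $B(z,\rho)$, and $|\cdot|_1$ is the $\ell^1$-norm. For $p\in\R^n$ we set
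\[
\ell_p(x,r)=p\cdot x-r .
\]
The \emph{displacement} of a path $z:[0,t]\to\R^d$ is $z(t)-z(0)$, and its \emph{gain} (for a given $p$) is $\ell_p(z(t)-z(0))$. The space of uniformly continuous, possibly unbounded, functions on $X$ is $UC(X)$.

\subsection{Assumptions}
Let $\PP$ be a Borel probability measure on $C(\R^d\times\R^n)$. We suppose that there are constants $a,A,\Theta>0$ and a nondecreasing function $\Gamma:[0,\infty)\to[1,\infty)$ such that almost every $H$ satisfies:
\begin{enumerate}
\item[\bf(H1)] $H$ is convex in $p$ and uniformly continuous on $\R^d\times\{|p|\leq R\}$ for every $R$;
\item[\bf(H2)] $a|p|-A\leq H(z,p)\leq\Gamma(|p|)$;
\item[\bf(H3)] $|H(x,r,p)-H(x,r',p)|\leq\Theta|r-r'|$.
\end{enumerate}
For $U\subset\R^d$, let $\mathcal F(U)$ be the completed $\sigma$-algebra generated by $H(z,p)$ with $z\in U$ and $p\in\R^n$. The assumption on the law is:
\begin{enumerate}
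\item[\bf(H4)] $\PP$ is invariant under all translations of $z\in\R^d$, and $\mathcal F(U)$ and $\mathcal F(U')$ are independent whenever $\dist(U,U')\geq1$.
\end{enumerate}
Any finite range can be reduced to $1$ by rescaling $\eps$. Under (H4), the translations by $\Z^d$ are mixing, hence ergodic.

The Lagrangian $L(z,v)=\sup_p\{p\cdot v-H(z,p)\}$ takes values in $\R\cup\{+\infty\}$, and (H1)-(H3) give:
\begin{enumerate}
\item[\bf(L1)] $L$ is lower semicontinuous, and convex in $v$;
\item[\bf(L2)] $L(z,v)\leq A$ if $|v|\leq a$, and $L(z,v)\geq P|v|-\Gamma(P)$ for all $v$ and all $P\geq0$;
\item[\bf(L3)] $L(x,r,v)\leq L(x,r',v)+\Theta|r-r'|$.
\end{enumerate}

Condition (H3) is the one used in \cite{JWY,MNT}. Typical examples are $H_0(p)-V(x,r)$, with $H_0$ convex and coercive and $V$ a bounded Lipschitz field built locally from a Poisson process.

\begin{remark}
Condition \eqref{path} says that $\dot r\geq p\cdot\dot\gamma-H(z,p)$ a.e.\ for every rational $p$, which is a closed condition on the pair $(H,z)$ for $z\in W^{1,1}$. Hence the existence of a path with given duration, contained in a ball $U$ and with endpoints subject to a Borel condition, is an analytic event in $H|_{U\times\R^n}$. It therefore belongs to $\mathcal F(U)$.
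\end{remark}

\subsection{Viscosity solutions}
Solutions are understood in the viscosity sense and are required to belong to $UC(\R^n\times[0,T])$ for every $T$. We use the stability of viscosity solutions under uniform convergence, and the following classical facts on equations that do not involve the unknown; see \cite{B2,I,T}.

\begin{lemma}\label{classical}
Let $h(x,t,p)$ be convex in $p$, obey the bounds in {\rm(H2)}, be uniformly continuous on $\R^n\times[0,T]\times\{|p|\leq R\}$ for every $R$, and be Lipschitz in $t$ uniformly in $(x,p)$. Let $l$ be its convex dual and let $\varphi$ be Lipschitz. Then
\[
U(x,t)=\inf_{\gamma(t)=x}\Big\{\varphi(\gamma(0))+\int_0^tl(\gamma(s),s,\dot\gamma(s))\,ds\Big\},
\]
where $\gamma$ is absolutely continuous, is a Lipschitz solution of $\partial_tU+h(x,t,DU)=0$ with $U(\cdot,0)=\varphi$. Every uniformly continuous subsolution (supersolution) with initial value $\varphi$ lies below (above) $U$.
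\end{lemma}

\section{Variational solution and paths}

This section is deterministic and uses only (H1)-(H3). We take $\eps=1$. The general case follows by scaling, since $u^\eps(\eps x,\eps t)/\eps$ solves the equation with $\eps=1$ and initial datum $\varphi(\eps x)/\eps$.

Fix a Lipschitz function $\varphi$ and $T>0$. Let $\mathcal X$ be the set of $f\in UC(\R^n\times[0,T])$ such that $f-\varphi$ is bounded. It is complete for the uniform distance.

\begin{definition}
For $f\in\mathcal X$, let
\[
\mathbb A[f](x,t)=\inf_{\gamma(t)=x}\Big\{\varphi(\gamma(0))+\int_0^tL\big(\gamma(s),f(\gamma(s),s),\dot\gamma(s)\big)\,ds\Big\}.
\]
\end{definition}

By (L1), (L2) and Tonelli's theorem \cite{BGH}, the infimum is attained. The next proof is the argument of \cite{JWY}, carried over to $\R^n$.

\begin{proposition}\label{fixed}
The operator $\mathbb A$ has a unique fixed point $u\in\mathcal X$, and $u$ is the unique viscosity solution of \eqref{HJ} on $\R^n\times[0,T]$.
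\end{proposition}

\begin{proof}
By (L3),
\begin{equation}\label{volterra}
\big\|(\mathbb A[f]-\mathbb A[g])(\cdot,t)\big\|_\infty\leq\Theta\int_0^t\|(f-g)(\cdot,s)\|_\infty\,ds .
\end{equation}
Each $f\in\mathcal X$ is a uniform limit of Lipschitz functions $f_j$, and Lemma \ref{classical} applies to $H(x,f_j(x,t),p)$. By \eqref{volterra} and stability, $\mathbb A[f]$ belongs to $\mathcal X$ and solves
\[
\partial_tU+H(x,f(x,t),DU)=0,\qquad U(\cdot,0)=\varphi .
\]
If $U$ is any solution of this problem, then $U\mp\Theta\|f-f_j\|_\infty t$ are a subsolution and a supersolution of the problem with $f_j$. Hence $|U-\mathbb A[f_j]|\leq\Theta T\|f-f_j\|_\infty$, and $U=\mathbb A[f]$. So the solutions of \eqref{HJ} are exactly the fixed points of $\mathbb A$. Iterating \eqref{volterra} shows that $\mathbb A^k$ has Lipschitz constant at most $(\Theta T)^k/k!$, which is less than $1$ for large $k$.
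\end{proof}

The fixed point can now be removed from the formula. The result is a form of Herglotz' variational principle; compare \cite{CCJWY,MNT}.

\begin{proposition}\label{rep}
For $t>0$,
\[
u(x,t)=\min\big\{r\in\R:\ (y,\varphi(y))\link{t}(x,r)\ \text{for some }y\in\R^n\big\}.
\]
\end{proposition}

\begin{proof}
Since $u=\mathbb A[u]$, concatenation of curves gives, for every $\gamma$ and $s<s'$,
\begin{equation}\label{dom}
u(\gamma(s'),s')-u(\gamma(s),s)\leq\int_s^{s'}L\big(\gamma(\tau),u(\gamma(\tau),\tau),\dot\gamma(\tau)\big)\,d\tau .
\end{equation}
Along a minimizer of $\mathbb A[u](x,t)$, equality holds on $[0,t]$ and hence on every subinterval. Thus $(\gamma(s),u(\gamma(s),s))$ is a path from the graph of $\varphi$ to $(x,u(x,t))$.

Conversely, let $(\gamma,r)$ be a path that starts on the graph of $\varphi$, and put $f(s)=u(\gamma(s),s)-r(s)$. By \eqref{dom}, \eqref{path} and (L3), $f(s')-f(s)\leq\Theta\int_s^{s'}|f|$. If $f(t)>0$, Gronwall's lemma applied from the last zero of $f$ gives a contradiction. Hence $u(\gamma(t),t)\leq r(t)$.
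\end{proof}

We need three elementary properties of paths. By (L2), a straight line with velocity in
\[
\mathcal S=\{(v,w):|v|\leq a,\ w\geq A\}
\]
is a path in every medium. We call it a \emph{free move}. The vertical vector $\ee=(0,A+1)$ lies in the interior of $\mathcal S$. So there is $a_0\in(0,1)$ such that, for all $s>0$,
\begin{equation}\label{free}
|z'-z-s\ee|+|\tau-s|\leq a_0s\quad\Longrightarrow\quad z\link{\tau}z' .
\end{equation}

\begin{lemma}\label{length}
Let $p\in\R^n$ and $C_p=5\Gamma(2|p|+1)$. A path of duration $t$ and gain $g$ has length at most $C_pt-4g$. In particular $g\leq C_pt$, and the length is at most $C_pt$ if $g\geq0$.
\end{lemma}

\begin{proof}
Let $P=2|p|+1$ and $f=\dot r+\Gamma(P)$. By (L2), $f\geq P|\dot\gamma|$. Therefore $\ell_p(\dot z)\leq\Gamma(P)-f/2$ and $|\dot z|\leq2f+\Gamma(P)\leq5\Gamma(P)-4\ell_p(\dot z)$. Integrate.
\end{proof}

For $z,\zeta\in\R^d$, $T>0$ and $\delta>0$, define the crossing event
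\[
E_T(z;\zeta,\delta)=\{\text{a path of duration $T$ goes from $B(z,\delta T)$ to $B(z+T\zeta,\delta T)$}\}.
\]
By Lemma \ref{length} with $p=0$, for $\delta\leq1$,
\begin{equation}\label{local}
E_T(z;\zeta,\delta)\in\mathcal F\big(B(z,C(1+|\zeta|)T)\big),
\end{equation}
where $C$ depends only on $\Gamma$. Free moves turn a crossing into a connection between prescribed points. For $\kappa\in(0,\frac12)$ we write
\[
\zeta_\kappa=(1-2\kappa)\zeta+2\kappa\ee,\qquad\delta_\kappa=a_0\kappa/2 .
\]

\begin{lemma}\label{glue}
Let $k\geq2(|\zeta|+1)/(a_0\kappa)$ be a real number and $|T-(1-2\kappa)k|\leq1$. On the event $E_T(z+\kappa k\ee;\zeta,\delta_\kappa)$ we have $z\link{k}z+k\zeta_\kappa$.
\end{lemma}

\begin{proof}
Note that $T\leq k$. Let the crossing path go from $z_1$ to $z_2$. Since $|z_1-z-\kappa k\ee|\leq a_0\kappa k/2$, \eqref{free} gives $z\link{\kappa k}z_1$. The remaining time $\tau=k-\kappa k-T$ satisfies $|\tau-\kappa k|\leq1$, and
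\[
|z+k\zeta_\kappa-z_2-\kappa k\ee|\leq a_0\kappa k/2+|\zeta| .
\]
So \eqref{free} gives $z_2\link{\tau}z+k\zeta_\kappa$.
\end{proof}

\section{The limit shape}

Throughout this section we assume (H1)-(H4).

\subsection{Two candidates for the shape}
We compare the velocities that are realized infinitely often with those that are realized at every large scale. Let
\begin{align*}
K_0&=\{\xi:\ \text{almost surely, $0\link{k}k\xi$ for infinitely many integers }k\},\\
G&=\{\zeta:\ \PP(E_T(0;\zeta,\delta))\to1\ \text{as $T\to\infty$, for every }\delta>0\},
\end{align*}
and let $K$ be the closure of $K_0$. Define
\[
\overline H(p)=\sup_{\xi\in K}\ell_p(\xi).
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $G$ is closed and convex, and $\mathcal S\subset G\subset K$.
\item[(ii)] If $\zeta\in K_0$ and $\kappa\in(0,\frac12)$, then $\zeta_\kappa\in K_0$.
\item[(iii)] $\overline H$ is convex, $a|p|-A\leq\overline H(p)\leq\Gamma(|p|)$, and the supremum is attained.
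\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is clear that $G$ is closed and contains $\mathcal S$. If $\zeta\in G$, Lemma \ref{glue} and stationarity give $\PP(z\link{k}z+k\zeta_\kappa)\to1$, uniformly in $z$. Hence $\zeta_\kappa\in K_0$, and $\zeta\in K$ on letting $\kappa\to0$. If also $\zeta'\in G$ and $\lambda\in(0,1)$, we concatenate two such connections, of durations $\lambda T$ and $(1-\lambda)T$, and find $\lambda\zeta_\kappa+(1-\lambda)\zeta'_\kappa\in G$. Let $\kappa\to0$.

(ii) If $0\link{T}T\zeta$ with $T$ large and $k=\lceil T/(1-2\kappa)\rceil$, then $T\zeta\link{k-T}k\zeta_\kappa$ by \eqref{free} with $s=2\kappa k$.

(iii) The lower bound follows from $\mathcal S\subset K$, and the upper bound from $\ell_p(\dot z)\leq H(z,p)$ along paths. By Lemma \ref{length}, $|\xi|\leq C_p-4\ell_p(\xi)$ on the closed set $K$, so the supremum is attained.
\end{proof}

\begin{lemma}\label{outer}
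Statement {\rm(i)} of Theorem \ref{shape} holds for the set $K$. Consequently, if $F$ is compact and disjoint from $K$ and $R>0$, the probability that some path of duration $T$ starts in $B(0,RT)$ and has displacement in $TF$ tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta\notin K$, and choose $\kappa$ with $\zeta_\kappa\notin K$. For some $k_0$, with positive probability, there is no integer $k\geq k_0$ with $0\link{k}k\zeta_\kappa$. Let $\mathcal Z$ be the random set of $z\in\Z^d$ for which there is no integer $k\geq k_0$ with $z\link{k}z+k\zeta_\kappa$. By the multiparameter ergodic theorem, almost surely $\mathcal Z$ has a positive asymptotic density in the dilates of every box with rational vertices. Hence, almost surely, for every $R$,
\[
\sup_{z\in B(0,RT)}\dist(z,\mathcal Z)=o(T).
\]

Suppose that a path of duration $T$ starts at $z_1\in B(0,RT)$ and has displacement in $B(T\zeta,\delta_\kappa T/2)$. Put $k=\lceil T/(1-2\kappa)\rceil$. If $T$ is large, there is $z\in\mathcal Z$ within $\delta_\kappa T/2$ of $z_1-\kappa k\ee$. Then $E_T(z+\kappa k\ee;\zeta,\delta_\kappa)$ occurs, and Lemma \ref{glue} contradicts $z\in\mathcal Z$. So, almost surely, no interior point of $B(\zeta,\delta_\kappa/2)$ is a limit point as in Theorem \ref{shape}(i). Countably many of these open balls cover the complement of $K$. The last assertion follows by compactness of $F$.
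\end{proof}

It remains to prove that $K=G$ and to obtain the exponential bound.

\subsection{A finite size criterion}
We call a family of events \emph{$D$-dependent} if any $b$ distinct members include at least $b/D$ mutually independent ones. By (H4), a family $(B_k)_{k\in\Z^d}$ with $B_k\in\mathcal F(B(Sk,CS))$ and $S\geq1$ is $D$-dependent for some $D=D(C,d)$: one sorts the indices into residue classes.

\begin{lemma}\label{count}
Let $(B_k)_{k\in\Z^d}$ be $D$-dependent events of probability at most $q$, and let $M\geq b\geq1$ be integers. The probability that $B_{k_1},\dots,B_{k_b}$ all occur for some distinct $k_1,\dots,k_b$ with $|k_1|_1+\sum_{i\geq2}|k_i-k_{i-1}|_1\leq M$ is at most $\big((4eM/b)^dq^{1/D}\big)^b$.
\end{lemma}

\begin{proof}
There are at most $2^{db}\binom{M+db}{db}\leq(4eM/b)^{db}$ such sequences. For each of them the probability is at most $q^{b/D}$.
\end{proof}

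\begin{proposition}\label{criterion}
For every $p$ there are $c_1,\nu>0$ with the following property. Let $h'\geq0$, $\eta\in(0,1]$ and $S\geq1$. Let $q$ be the probability that some path of duration $S$ starts in $[0,S)^d$ and has gain greater than $h'S$. If $q\leq c_1\eta^\nu$, then $\overline H(p)\leq h'+\eta$.
\end{proposition}

\begin{proof}
The constants $C_1,C_2,D$ below depend only on $p$, $d$ and $\Gamma$. Call the cube $S(k+[0,1)^d)$, $k\in\Z^d$, \emph{bad} if a path of duration $S$ starts in it and has gain greater than $h'S$. Such a path has length at most $C_pS$, because $h'\geq0$. So the events that the cubes are bad are $D$-dependent, and each has probability $q$.

Suppose that $\overline H(p)>h'+\eta$, and take $\xi\in K_0$ with $\ell_p(\xi)>h'+\eta$. Cut a path from $0$ to $t\xi$, of duration $t$, at the time $NS$, where $N=\lfloor t/S\rfloor$. The piece removed has gain at most $C_pS$. Thus, almost surely, for infinitely many $N$ there is a path $z$ from $0$ with duration $NS$ and gain at least $(h'+\eta)NS$. Its length is at most $C_pNS$.

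A path may return to the same bad cube many times, so we erase loops. Put $z_j=z(jS)$ and start from $j=0$. If $z_j$ is not in a bad cube, pass to $j+1$; the gain is at most $h'S$. If $z_j$ is in a bad cube $Q$, let $j'$ be the last index below $N$ with $z_{j'}\in Q$, and pass to $j'+1$. The gain from $z_j$ to $z_{j'+1}$ is at most $C_1S$, by the size of $Q$ and Lemma \ref{length}. Stop at the index $N$. The bad cubes used in this way are distinct. If there are $b'$ of them, then, again because $h'\geq0$,
\[
(h'+\eta)NS\leq h'NS+C_1Sb' .
\]
So the path meets $b=\lceil\eta N/C_1\rceil\leq N$ distinct bad cubes. Listed in order, their indices satisfy the constraint of Lemma \ref{count} with $M=C_2N$, for an integer $C_2\geq1$. The probability of this is at most
\[
\big((4eC_1C_2/\eta)^dq^{1/D}\big)^b\leq2^{-b},
\]
provided $\nu=dD$ and $c_1$ is small. These bounds are summable in $N$, and the Borel-Cantelli lemma gives a contradiction.
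\end{proof}

\subsection{Optimal velocities are realized at all scales}
The next proposition is the main step. It is important there that the threshold in Proposition \ref{criterion} is a power of $\eta$.

\begin{proposition}\label{exposed}
If $\overline H(p_0)>0$, then $\sup_G\ell_{p_0}=\overline H(p_0)$.
\end{proposition}

\begin{proof}
Both $p\mapsto\sup_G\ell_p$ and $\overline H$ are finite and convex, hence continuous. It is enough to prove the equality at points arbitrarily close to $p_0$.

\emph{Step 1: choice of $p$.} For large $M$, let $p$ maximize $\overline H-M|\cdot-p_0|^2$ on the unit ball around $p_0$. Then $p\to p_0$ as $M\to\infty$. For $M$ large we have $h:=\overline H(p)>0$ and, with $v=2M(p-p_0)$,
\[
\overline H(p+y)\leq h+v\cdot y+M|y|^2\quad\text{for }|y|\leq\tfrac12 .
\]
For $\xi=(v',w')\in K$ this gives $h-\ell_p(\xi)\geq y\cdot(v'-v)-M|y|^2$, and therefore
\[
h-\ell_p(\xi)\geq\frac1{4M}\min\{|v'-v|,1\}^2 .
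\]
So the only maximizer of $\ell_p$ in $K$ is $\zeta=(v,w)$ with $w=p\cdot v-h$. It is nonzero because $h>0$. Since $w'-w=p\cdot(v'-v)+h-\ell_p(\xi)$, there is $c_0>0$ such that
\begin{equation}\label{quad}
h-\ell_p(\xi)\geq c_0\min\{|\xi-\zeta|,1\}^2\quad\text{for all }\xi\in K .
\end{equation}
We shall prove that $\zeta\in G$. If not, there are $\delta,\beta\in(0,1)$ and arbitrarily large $T$ with
\begin{equation}\label{defect}
\PP(E_T(0;\zeta,\delta))\leq1-\beta .
\end{equation}

\emph{Step 2: nearly optimal paths are straight.} Let $m$ be a large integer and set
\[
\rho=\frac{\delta}{2m},\qquad\sigma=\frac{c_0\rho^2}{2},\qquad h'=h-\frac{\sigma}{2m},\qquad S=mT .
\]
We take $m$ so large that $\sigma<h$. Let $F$ be the set of $\xi\in B(0,C_p)$ such that
\[
\ell_p(\xi)\geq h+\frac{\sigma}{2m},\qquad\text{or}\qquad\ell_p(\xi)\geq h-\sigma\ \text{ and }\ |\xi-\zeta|\geq\rho .
\]
This set is compact, and it is disjoint from $K$ by \eqref{quad}.

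Let $z$ be a path of duration $S$ that starts in $[0,S)^d$ and has gain greater than $h'S$. It stays in $B(0,(C_p+\sqrt d)S)$. Put $z_j=z(jT)$ and $\xi_j=(z_{j+1}-z_j)/T$ for $0\leq j<m$. By Lemma \ref{outer}, outside an event whose probability tends to $0$ as $T\to\infty$ with $m$ fixed, no such path has any $\xi_j$ in $F$.

Suppose that no $\xi_j$ is in $F$. By Lemma \ref{length}, $|\xi_j|\leq C_p$ whenever $\ell_p(\xi_j)\geq0$. Hence $\ell_p(\xi_j)<h+\sigma/2m$ for every $j$. If some $j$ had $\ell_p(\xi_j)<h-\sigma$, we would get
\[
\sum_j\ell_p(\xi_j)<mh+\frac\sigma2-\sigma=mh',
\]
contrary to the choice of the path. So $|\xi_j-\zeta|<\rho$ for all $j$, and
\begin{equation}\label{straight}
|z_j-z_0-jT\zeta|\leq\delta T/2\quad\text{for }0\leq j\leq m .
\end{equation}

\emph{Step 3: straight paths are rare.} Choose a deterministic set $\mathcal N$ of at most $(C m/\delta)^d$ points, with $C=C(d)$, such that each point of $[0,S)^d$ is within $\delta T/2$ of $\mathcal N$. If \eqref{straight} holds and $y\in\mathcal N$ is within $\delta T/2$ of $z_0$, then all the events
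\[
E_T(y+jT\zeta;\zeta,\delta),\qquad0\leq j<m,
\]
occur. By \eqref{local} and since $\zeta\neq0$, they are $D'$-dependent for $T\geq1$, where $D'$ does not depend on $m$ or $T$. For $T$ as in \eqref{defect}, the probability $q$ of Proposition \ref{criterion} therefore satisfies
\[
q\leq(Cm/\delta)^d(1-\beta)^{m/D'}+o(1)\quad\text{as }T\to\infty .
\]
Take $\eta=\sigma/4m=c_0\delta^2/(32m^3)$. Choosing first $m$ and then $T$ large, we obtain $\eta\leq1$ and $q\leq c_1\eta^\nu$. Proposition \ref{criterion} yields $h\leq h'+\eta=h-\sigma/4m$, which is absurd.
\end{proof}

\subsection{Going around obstacles}
Before treating the other velocities, we improve the probability of crossing for those in $G$.

\begin{proposition}\label{expo}
For every $\xi\in\inte G$ there are $C,c>0$ such that $\PP(0\link{t}t\xi)\geq1-Ce^{-ct}$ for all $t>0$.
\end{proposition}

\begin{proof}
Such a $\xi$ can be written as $\zeta_\kappa$ with $\zeta\in G$ and $\kappa$ small. By Lemma \ref{glue} and stationarity, it suffices to show that for all $\zeta\in G$ and $\delta>0$,
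\begin{equation}\label{expcross}
\PP(E_t(0;\zeta,\delta))\geq1-Ce^{-ct}.
\end{equation}

Take a new small $\kappa$ with $\zeta_\kappa\neq0$, and a vector $\ee'\in\mathcal S\cap B(\ee,1)$ that is linearly independent of $\zeta_\kappa$. For large $k$, call a point $z$ \emph{open} if $E_{(1-2\kappa)k}(z+\kappa k\ee;\zeta,\delta_\kappa)$ occurs, and \emph{closed} otherwise. The probability $q_k$ that a given point is closed tends to $0$ as $k\to\infty$. Define $z_0=0$ and
\[
z_{j+1}=\begin{cases}z_j+k\zeta_\kappa&\text{if $z_j$ is open},\\ z_j+k\ee'&\text{if $z_j$ is closed}.\end{cases}
\]
In both cases $z_j\link{k}z_{j+1}$, by Lemma \ref{glue} or by a free move.

The $z_j$ are distinct points of the lattice $k(\Z\zeta_\kappa+\Z\ee')$. By \eqref{local}, the events that the points of this lattice are closed are $D$-dependent, with $D$ independent of $k$. There are $2^N$ possible itineraries for the first $N$ steps, and each one determines the closed points that it visits. So the probability of meeting at least $\kappa N$ closed points in $N$ steps is at most $2^Nq_k^{\kappa N/D}$. Fix $k$ so large that this is at most $2^{-N}$.

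Outside this event, $|z_N-Nk\zeta|\leq C'\kappa Nk$, where $C'$ depends only on $\zeta$ and $A$. Given $t$, take $N=\lfloor t/k\rfloor$ and extend the path to duration $t$ by a free move with velocity $\ee$. If $C'\kappa<\delta/2$ and $t$ is large, this realizes $E_t(0;\zeta,\delta)$. This proves \eqref{expcross}.
\end{proof}

\subsection{The remaining velocities}
Proposition \ref{exposed} gives no information where $\overline H\leq0$. There an optimal path may profit by lingering in a small region, so loops cannot be erased. However, the velocities that are still missing are slowed-down versions of velocities in $G$, and this lets us argue along a line.

\begin{proposition}\label{equal}
$K=G$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a ray that meets $\inte G$.} Let $\widehat G$ be the closure of $\{\lambda\zeta':0\leq\lambda\leq1,\ \zeta'\in G\}$. It is closed and convex, its last coordinate is bounded below, and it contains an upward vertical ray. So it is the epigraph of a proper lower semicontinuous convex function, and it is the intersection of the half-spaces $\{\ell_p\leq\sup_{\widehat G}\ell_p\}$. By Proposition \ref{exposed},
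\[
\sup_{\widehat G}\ell_p=\max\{\sup_G\ell_p,0\}\geq\overline H(p)\quad\text{for all }p .
\]
Hence $K\subset\widehat G$.

Let $\zeta\in K_0$, $\kappa\in(0,\frac12)$ and $\xi=\zeta_\kappa$. Since $G$ is closed, it suffices to prove that $\xi\in G$. Choose $\lambda\in[0,1]$ and $\zeta'\in G$ with $\lambda\zeta'$ so close to $\zeta$ that
\[
\ee''=\ee+\frac{1-2\kappa}{2\kappa}(\zeta-\lambda\zeta')\in\inte\mathcal S .
\]
Then $\xi=(1-2\kappa)\lambda\zeta'+2\kappa\ee''$. By the convexity of $G$,
\[
\xi=\mu\xi',\qquad\text{where }\mu=(1-2\kappa)\lambda+2\kappa\in(0,1]\text{ and }\xi'\in\inte G .
\]

\emph{Step 2: covering the ray.} For each integer $i\geq0$, let $J_i$ and $I_i$ be the least positive integers such that
\[
i\xi\link{J_i}(i+J_i)\xi,\qquad\qquad i\xi\link{\mu I_i}(i+I_i)\xi .
\]
The law of $(J_i,I_i)$ does not depend on $i$. By Lemma \ref{basic}(ii), $\xi\in K_0$, so $J_0<\infty$ almost surely. By Proposition \ref{expo} applied to $\xi'$, we have $\EE I_0<\infty$. Given $\delta\in(0,\frac14)$, choose $M$ with $\EE[I_0\mathbf 1_{\{J_0>M\}}]\leq\delta^2$, and set
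\[
Y=\sum_{0\leq i<T}I_i\mathbf 1_{\{J_i>M\}} .
\]
For $T\geq1$, Markov's inequality gives $Y\leq\delta T/2$ with probability at least $1-4\delta$.

Assume that $Y\leq\delta T/2$ and $T\geq M/\delta$. Start from $i=0$. From the point $i\xi$, use the first connection if $J_i\leq M$ and the second one otherwise. Stop at the first index $i^*\geq(1-\delta)T$. The last step has size at most $\max\{M,Y\}$, so $i^*\leq T$. The connections of the second kind advance the index by at most $Y$ in total. Hence the duration $\tau$ of the whole path satisfies
\[
(1-2\delta)T\leq i^*-Y\leq\tau\leq i^*\leq T .
\]
Extend the path to duration $T$ by a free move with velocity $\ee$. It then ends within $(|\xi|+2|\ee|)\delta T$ of $T\xi$. Thus
\[
\liminf_{T\to\infty}\PP\Big(E_T\big(0;\xi,(|\xi|+2|\ee|)\delta\big)\Big)\geq1-4\delta .
\]
The crossing events increase with their last argument, and $\delta$ is arbitrarily small. Therefore $\xi\in G$.
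\end{proof}

\noindent\textit{Proof of Theorem \ref{shape}:} By Proposition \ref{equal} and Lemma \ref{basic}, $K$ is closed and convex and contains $\mathcal S$. Statement (i) is Lemma \ref{outer}, and (ii) is Proposition \ref{expo}. As for $\widehat G$ above, $K$ is the intersection of the half-spaces $\{\ell_p\leq\overline H(p)\}$, that is, the epigraph of the convex dual of $\overline H$.\qed

\section{Homogenization}

\noindent\textit{Proof of Theorem \ref{main}:} The function $\overline H$ is convex and coercive by Lemma \ref{basic}. Since $K$ is the epigraph of its convex dual, the Hopf-Lax formula for \eqref{eff} reads
\begin{equation}\label{HL}
\bar u(x,t)=\inf_{(v,w)\in K}\{\varphi(x-tv)+tw\}.
\end{equation}
By Theorem \ref{shape}(ii) and the Borel-Cantelli lemma, almost surely, for every rational $\xi\in\inte K$ and all large integers $k$,
\begin{equation}\label{all}
z\link{k}z+k\xi\quad\text{for all }z\in\Z^d\cap B(0,k^2).
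\end{equation}
We fix a medium for which this and Theorem \ref{shape}(i) hold. The choice does not involve $\varphi$.

By Proposition \ref{rep} and scaling, $u^\eps(x,t)$ is the least $r$ such that
\begin{equation}\label{scaled}
\eps^{-1}(y,\varphi(y))\link{t/\eps}\eps^{-1}(x,r)\quad\text{for some }y .
\end{equation}
A vertical free move gives $u^\eps(x,t)\leq\varphi(x)+At$. If $y$ is optimal in \eqref{scaled}, then (L2) with $P=\operatorname{Lip}(\varphi)+1$ gives $u^\eps(x,t)\geq\varphi(x)+|x-y|-\Gamma(P)t$. Hence
\begin{equation}\label{apriori}
|u^\eps(x,t)-\varphi(x)|+|x-y|\leq Ct,
\end{equation}
with $C$ independent of $\eps$.

It suffices to prove that $u^\eps(x_\eps,t_\eps)\to\bar u(x,t)$ along any sequence with $\eps\to0$ and $(x_\eps,t_\eps)\to(x,t)$. For $t=0$ this follows from \eqref{apriori}, so let $t>0$.

For the lower bound, let $y_\eps$ be optimal for $(x_\eps,t_\eps)$. By \eqref{apriori}, every subsequence has a further subsequence along which $y_\eps\to y$ and $u^\eps(x_\eps,t_\eps)\to r$. Theorem \ref{shape}(i) shows that $(x-y,r-\varphi(y))/t\in K$. So $r\geq\bar u(x,t)$ by \eqref{HL}.

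For the upper bound, fix a rational $\xi=(v,w)\in\inte K$. Put
\[
s_0=\sqrt d/a_0,\qquad k=\lfloor t_\eps/\eps-2s_0\rfloor,\qquad y_\eps=x_\eps-\eps kv,
\]
and let $z_0=\eps^{-1}(y_\eps,\varphi(y_\eps))$. By \eqref{free}, a free move of duration $s_0$ leads from $z_0$ to a point $z\in\Z^d$ within $\sqrt d$ of $z_0+s_0\ee$. Since $|z|=O(k)$, \eqref{all} gives $z\link{k}z+k\xi$ for small $\eps$. The horizontal component of $z+k\xi$ is within $\sqrt d$ of $x_\eps/\eps$, and the remaining time lies in $[s_0,s_0+1)$. One more free move therefore ends above $x_\eps/\eps$, at the height $\varphi(y_\eps)/\eps+kw+O(1)$. By \eqref{scaled},
\[
\limsup_{\eps\to0}u^\eps(x_\eps,t_\eps)\leq\varphi(x-tv)+tw .
\]
The rational interior points are dense in $K$, so the upper limit is at most $\bar u(x,t)$.\qed

\section{Further results}

In both examples $H=\frac12|p|^2-V$ with $|V|\leq1$ and $V$ Lipschitz. Thus (H1)-(H3) hold, and paths are the curves with $\dot r\geq\frac12|\dot\gamma|^2+V(\gamma,r)$.

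\medskip
\noindent\textit{Proof of Theorem \ref{counter}:}
For $k\geq1$ let $R_k=4^k$, and let $\Pi_k$ be independent Poisson processes in $\R^d$ with intensities $R_k^{-d}$. At each point of $\Pi_k$ we center an \emph{object of order $k$}. For even $k$ it is a horizontal $n$-dimensional disc of radius $R_k$, and for odd $k$ it is a vertical segment of length $2R_k$. Let $O_k$ be the union of the objects of order $k$. Set $V_0=-1$ and
\[
V_k=\begin{cases}\max\{V_{k-1},\,1-2\dist(\cdot,O_k)\}&\text{for even }k,\\ \min\{V_{k-1},\,2\dist(\cdot,O_k)-1\}&\text{for odd }k.\end{cases}
\]
Each $V_k$ takes values in $[-1,1]$, has Lipschitz constant $2$, and agrees with $V_{k-1}$ at distance at least $1$ from $O_k$.

For $\rho\leq R_j$, the expected number of objects of order $j$ that meet $B(0,\rho)$ is at most $C\rho/R_j$. So, almost surely, $V_k$ is eventually independent of $k$ on each ball. The limit $V$ is a translation equivariant function of a marked Poisson process. It is therefore stationary and mixing.

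Fix $\delta\in(0,\frac1{100})$. Let $F_k$ be the event that $\Pi_k$ has a point $(x_*,r_*)$ in $B((0,-2\delta R_k),\delta R_k)$ and that no object of order $j>k$ meets $B(0,4R_k)$. The two conditions are independent, and $\PP(F_k)\geq c(\delta)>0$ for all $k$. On $F_k$ we have $V=V_k$ in $B(0,3R_k)$. Let $u$ be the solution with $\eps=1$ and $\varphi=0$, and let $t_k=R_k/8$. Note that $u^\eps(0,1)=\eps u(0,1/\eps)$ and $|u(0,t)|\leq t$.

Suppose that $k$ is even and $F_k$ occurs. Let $(\gamma,r)$ be an optimal path for $u(0,t_k)$ in Proposition \ref{rep}. From $\dot r\geq|\dot\gamma|-\frac32$ we get $\int|\dot\gamma|\leq\frac52t_k$, so $|\gamma|<R_k/2$ throughout. On the set $\{|x|\leq R_k/2,\ |r-r_*|<\frac12\}$ we have $V>0$, and hence $\dot r>0$. The path starts at height $0>r_*$, so it never goes below $r_*$. Therefore
\begin{equation}\label{slow}
u(0,t_k)\geq-3\delta R_k=-24\delta t_k .
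\end{equation}

Suppose that $k$ is odd and $F_k$ occurs. Then $V=-1$ on $\{x_*\}\times[-R_k/2,0]$. Start at $(x_*,0)$ and descend with $\dot r=-1$ for the time $t_k-\delta R_k$. Then move to $x=0$ in the time $\delta R_k$, with $|\dot\gamma|\leq1$ and $\dot r=\frac32$. This gives
\begin{equation}\label{fast}
u(0,t_k)\leq-t_k+20\delta t_k .
\end{equation}

Each of \eqref{slow} and \eqref{fast} holds with probability at least $c(\delta)$ along a sequence of times. This rules out convergence in probability to a constant. Moreover, $F_k$ depends only on $\Pi_j$ with $j\geq k$. By Fatou's lemma and Kolmogorov's zero-one law, almost surely $F_k$ occurs for infinitely many even $k$ and for infinitely many odd $k$. Letting $\delta\to0$ along a sequence completes the proof.\qed

\medskip
\noindent\textit{Proof of Corollary \ref{speed}:}
(i) We have $u(0,t)/t=u^{1/t}(0,1)$ and $\bar u(x,t)=p\cdot x-\overline H(p)t$, so Theorem \ref{main} applies.

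(ii) The restriction of $V$ to a set depends only on the points of $\Pi$ at distance less than $\frac12$ from that set, so (H4) holds. A constant curve at a point of $\Pi$ is a path of any duration. By Theorem \ref{shape}(i), $0\in K$, and thus $\overline H\geq0$.

Now let $|p|\leq\frac12$. Call a closed unit lattice cube \emph{bad} if it is at distance less than $\frac12$ from $\Pi$. These events are $D$-dependent with $D=D(d)$, and their probability $q$ tends to $0$ with the intensity. Outside the bad cubes $V=1$, so along a path $\dot r\geq|\dot\gamma|$ and
\[
\ell_p(\dot z)\leq-\tfrac12\dot r\leq-\tfrac14|\dot z| .
\]

Follow a path from the origin. Each time it meets a bad cube that has not been used, skip to its last visit to that cube. This produces $b$ distinct bad cubes, together with arcs of total length $Y$ whose interiors avoid all bad cubes. The gain of the path is at most $Cb-Y/4$, with $C=C(d)$. If the gain is positive, then $Y\leq4Cb$, and the cubes satisfy the constraint of Lemma \ref{count} with $M=C'b$ for an integer $C'=C'(d)$.

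If $q$ is so small that $(4eC')^dq^{1/D}\leq\frac12$, then almost surely this happens for only finitely many values of $b$. The gains of all paths from the origin are then bounded by a finite random constant. Hence $\ell_p\leq0$ on $K_0$, and $\overline H(p)\leq0$.\qed

\end{document}
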